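\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}

\begin{document}
\title{A short proof of the optimal rate of convergence\\
for approximations of SPDEs with bounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Butkovsky, Dareiotis, and Gerencs\'er on
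the strong rate of the finite difference scheme for the stochastic heat equation
with bounded measurable drift. In place of stochastic sewing, we solve the
equation for the error by the Feynman--Kac formula. The argument also removes
the loss of $\eps$ from the rate when the initial condition is $1/2$-H\"older.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\xi$ be a space-time white noise on $[0,\infty)\times\T$, where $\T=\R/\Z$,
and let $b:\R\to\R$ be bounded and measurable. We study the equation
\begin{equation}\label{eq:spde}
\partial_t u=\Delta u+b(u)+\xi,\qquad u_0=\psi,
\end{equation}
whose well-posedness is due to Gy\"ongy and Pardoux \cite{GP1,GP2}.

Gy\"ongy \cite{Gy} proved that the explicit finite difference scheme converges
for such drifts, and that for Lipschitz $b$ its strong rate is $1/2$ in space
and $1/4$ in time. These rates cannot be improved even for $b=0$, see Davie and
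Gaines \cite{DaG}. Butkovsky, Dareiotis, and Gerencs\'er \cite{BDG} then showed
that they hold, up to an arbitrarily small loss, for every bounded measurable
$b$. We give a simpler proof of their theorem, in the following slightly
stronger form (Theorem \ref{thm:main} below is the precise version).

\begin{theorem}
Let $b$ be bounded and measurable and let $\psi\in\cC^\alpha(\T)$ with
$\alpha\in(0,1/2]$. Then the explicit finite difference scheme for
\eqref{eq:spde} has strong rate $\alpha$ in space and $\alpha/2$ in time.
\end{theorem}

The proof rests on two observations. First, the error solves a linear heat
equation with a potential and a source, so the Feynman--Kac formula gives it
explicitly. The potential involves $b'$, but one application of It\^o's formula
bounds its exponential moments along any fixed path in terms of $\sup|b|$.
Second, the source is bounded, and its conditional mean is the weak error
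between two Gaussian variables. This is of order $1/n$ on a grid with $2n$
points, and an elementary moment inequality turns it into a strong bound of
order $n^{-1/2}$.

Much of the apparatus of \cite{BDG} then becomes unnecessary. We use no
stochastic sewing, no buckling argument, and no iteration over short time
intervals. We also need no H\"older bounds for the scheme, no gradient bounds
for the discrete semigroup, and no lower bound on the discrete variance. The
only tools quoted are It\^o's formula, the stochastic Fubini theorem, Girsanov's
theorem, and the Feynman--Kac formula for bounded potentials.

\subsection{Literature}
The other proofs of this rate that we know of \cite{BDG,GHR} are based on
L\^e's stochastic sewing lemma \cite{Le}. Gouden\`ege, Haress, and Richard
\cite{GHR} treat a scheme with mollified drift and cover the distributional
drifts of \cite{ABLM}, which our argument does not. Both \cite{BDG} and
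\cite{GHR} obtain the rate $1/2-\eps$. We have not found the endpoint rate
$1/2$ for measurable $b$ in the literature.

The individual ingredients below have precedents, and our contribution is their
combination. Bounding integrals of $b'$ by $\sup|b|$ goes back to Davie
\cite{Da}, and to Catellier and Gubinelli \cite{CG} for fractional noise. Our
proof of such a bound is the It\^o--Tanaka trick, see \cite{DPF} for SPDEs and
\cite{CDR,GG} for its non-semimartingale form. Linearising the difference of two
solutions and integrating in the sense of Young \cite{Yo} is familiar for
ordinary differential equations \cite{CG,GG}. For \eqref{eq:spde}, we recall
the Feynman--Kac representation of the linearised equation from Nilssen's work
on Malliavin differentiability \cite{Ni}. Lemma \ref{lem:rio} is a continuous
time version of an inequality of Rio \cite{Rio} and Dedecker and Doukhan
\cite{DD}. Combining a direct moment computation with Girsanov's theorem to
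bound a quadrature error follows \cite{DG,BDG}. Finally, the Fourier comparison
of heat kernels is a variant of those in \cite{Gy,BDG}, and Lemma
\ref{lem:lindeberg} is Lindeberg's replacement argument.

\subsection{Notation}
We work on a probability space $(\Omega,\cF,\bP)$ with a complete filtration
$(\cF_t)$. The noise $\xi$ is an $(\cF_t)$-white noise: its restriction to
$[0,t]\times\T$ is $\cF_t$-measurable, and its restriction to
$[t,\infty)\times\T$ is independent of $\cF_t$. We write
$\E^t=\E(\,\cdot\,|\cF_t)$.

The norm of $L_q(\Omega)$ is $\|\cdot\|_q$, that of $L_2(\T)$ is
$\|\cdot\|_{L_2}$, and $\|\cdot\|_\infty$ is the supremum norm of a function.
The $\alpha$-H\"older seminorm is $[\,\cdot\,]_\alpha$, and
$\|f\|_{\cC^\alpha}=\|f\|_\infty+[f]_\alpha$. In a proof, $\lesssim$ means
inequality up to a constant with the dependence allowed in the statement being
proved.

The heat kernel on $\T$ is
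\[
p_t(x)=\sum_{k\in\Z}\frac{e^{-(x+k)^2/(4t)}}{\sqrt{4\pi t}}
=\sum_{j\in\Z}e^{-4\pi^2j^2t}e^{2\pi ijx},
\]
and $\cP_tf=p_t*f$, with $\cP_0f=f$. We fix a continuous version of
$O_t(x)=\int_0^t\int_\T p_{t-v}(x-z)\,\xi(dz,dv)$.

\subsection{Formulation}
A mild solution of \eqref{eq:spde} is a continuous adapted field $u$ such that
almost surely
\begin{equation}\label{eq:mild}
u_t(x)=\cP_t\psi(x)+\int_0^t\cP_{t-v}b(u_v)(x)\,dv+O_t(x),
\qquad (t,x)\in[0,1]\times\T.
\end{equation}
Fix $c\in(0,1/2)$. For $n\in\N$ put
\[
\delta=(2n)^{-1},\qquad h=c\delta^2,\qquad
\Pi_n=\{0,\delta,\dots,1-\delta\}\subset\T,\qquad\Lambda_n=\{0,h,2h,\dots\}.
\]
Let $\Delta_nf(x)=\delta^{-2}(f(x+\delta)-2f(x)+f(x-\delta))$. The scheme starts
from $u^n_0=\psi^n$ and is given, for $t\in\Lambda_n$ and $x\in\Pi_n$, by
\begin{equation}\label{eq:scheme}
u^n_{t+h}(x)=u^n_t(x)+h\Delta_nu^n_t(x)+hb(u^n_t(x))
+\delta^{-1}\xi\big([t,t+h]\times[x,x+\delta]\big).
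\end{equation}

\begin{theorem}\label{thm:main}
Let $p\ge2$, $\alpha\in(0,1/2]$, and let $b$ be bounded and measurable. Let
$\psi$ and $\psi^n$ be $\cF_0$-measurable, with
$\|\psi\|_{L_p(\Omega;\cC^\alpha(\T))}\le K$, and set
\[
d_n=\max_{x\in\Pi_n}\|\psi(x)-\psi^n(x)\|_p.
\]
Let $u$ be the mild solution of \eqref{eq:spde}. There is a constant
$N=N(c,p,\alpha,\|b\|_\infty)$ such that for all $n\in\N$
\begin{equation}\label{eq:main}
\sup_{(t,x)\in([0,1]\cap\Lambda_n)\times\Pi_n}\|u_t(x)-u^n_t(x)\|_p
\le N\big((1+K)n^{-\alpha}+d_n\big).
\end{equation}
\end{theorem}

\begin{remark}
The choice $\alpha=1/2-\eps$ gives \cite[Theorem 1.3.2]{BDG}. The H\"older
bound on $\psi^n$ assumed there is not needed.
\end{remark}

From now on the hypotheses of Theorem \ref{thm:main} are in force. We assume
$d_n<\infty$, since otherwise there is nothing to prove.

\section{Estimates on heat kernels and the linear error}
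This section compares the scheme with the continuous equation driven by the same
forcing.

\subsection{Definitions}
Comparison with an integral gives, for $\beta>0$ and $k\ge0$,
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}|j|^ke^{-\beta j^2\tau}\le N(k,\beta)\,\tau^{-(k+1)/2},
\qquad\tau\in(0,1].
\end{equation}
Also $\|p_\tau\|_{L_2}^2=p_{2\tau}(0)\ge(8\pi\tau)^{-1/2}$. Hence, with absolute
constants,
\begin{equation}\label{eq:Q}
\|p_\tau\|_{L_2}\lesssim\tau^{-1/4},\qquad
Q(\tau):=\int_0^\tau\|p_a\|_{L_2}^2\,da\gtrsim\tau^{1/2},\qquad\tau\in(0,1].
\end{equation}

For bounded measurable $f:\R\to\R$ and $a\ge0$ let $G_af(x)=\E f(x+\sqrt a\,\zeta)$,
where $\zeta$ is standard normal. Differentiating the Gaussian density, we get for
$a>0$
\begin{equation}\label{eq:G}
\partial_aG_af=\tfrac12(G_af)'',\qquad
|(G_af)'|\le a^{-1/2}\|f\|_\infty,\qquad|(G_af)''|\le2a^{-1}\|f\|_\infty.
\end{equation}
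It follows that for all $a>0$, $a'\ge0$, and $x,x'\in\R$,
\begin{equation}\label{eq:TV}
|G_af(x)-G_{a'}f(x')|\le4\|f\|_\infty
\Big(\frac{|x-x'|}{\sqrt a}+\frac{|a-a'|}{a}\Big).
\end{equation}
Indeed, for $a'\ge a/2$ this follows by integrating \eqref{eq:G}, and for
$a'<a/2$ the right-hand side is at least $2\|f\|_\infty$.

We turn to the scheme. The operator
\[
Sf(x)=f(x)+h\Delta_nf(x)=(1-2c)f(x)+cf(x+\delta)+cf(x-\delta)
\]
acts both on functions on $\T$ and on functions on $\Pi_n$. It multiplies
$e^{2\pi ijx}$ by $\mu_j=1-2c(1-\cos2\pi j\delta)$. Let $\rho(y)\in\Pi_n$ be the
gridpoint with $y\in[\rho(y),\rho(y)+\delta)$. For integers $m\ge0$ define
\[
T_m(x)=\sum_{j=-n}^{n-1}\mu_j^me^{2\pi ijx},\qquad
q_m(y,z)=T_m(\rho(y)-\rho(z)),
\]
and put $q_{-1}=0$. The exponentials in this sum form an orthonormal basis for
the uniform probability measure on $\Pi_n$. Therefore
$S^mf(x)=\delta\sum_{z\in\Pi_n}T_m(x-z)f(z)$ for $x\in\Pi_n$, the kernel $q_m$ is
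real, and
\begin{equation}\label{eq:parseval}
\|q_m(y,\cdot)\|_{L_2}^2=\sum_{j=-n}^{n-1}\mu_j^{2m}=\|T_m\|_{L_2}^2.
\end{equation}

Extend the scheme as a step function and combine its drift with the noise:
\[
U_r(y)=u^n_{h\lfloor r/h\rfloor}(\rho(y)),\qquad
W(dz,dv)=\xi(dz,dv)+b(U_v(z))\,dz\,dv.
\]
Then \eqref{eq:scheme} reads
$u^n_{t+h}(x)=Su^n_t(x)+\delta^{-1}W([t,t+h]\times[x,x+\delta])$. Iterating, and
writing $m(r,v)=\lfloor r/h\rfloor-\lfloor v/h\rfloor-1$, we obtain
\begin{equation}\label{eq:U}
U_r(y)=\int_\T q_{\lfloor r/h\rfloor}(y,z)U_0(z)\,dz
+\int_0^r\!\!\int_\T q_{m(r,v)}(y,z)\,W(dz,dv).
\end{equation}
Our intermediate process has the same data but the continuous kernel:
\begin{equation}\label{eq:tu}
\tu_r(y)=\cP_rU_0(y)+\int_0^r\!\!\int_\T p_{r-v}(y-z)\,W(dz,dv).
\end{equation}
The $\xi$-part of the last integral is understood to be $O_r(y)$.

\subsection{Comparison of the discrete and continuous heat kernels}
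Set $D(\tau)=\min(\tau^{-1/2},h\tau^{-3/2})$, and note that for $a>0$
\begin{equation}\label{eq:D}
\int_0^\infty D(\tau)\,d\tau=4h^{1/2},\qquad
\int_a^\infty D(\tau)\,d\tau\le2ha^{-1/2}.
\end{equation}
The next lemma applies to both pairs of kernels in \eqref{eq:U}--\eqref{eq:tu},
that is, with $(\tau,m)=(r,\lfloor r/h\rfloor)$ and with $(\tau,m)=(r-v,m(r,v))$.

\begin{lemma}\label{lem:kernel}
Let $\tau\in(0,1]$, and let $m\ge-1$ be an integer with $|\tau-mh|\le2h$. Then
for all $y\in\T$
\[
\|p_\tau(y-\cdot)-q_m(y,\cdot)\|_{L_2}^2
+\Big|\|p_\tau\|_{L_2}^2-\|q_m(y,\cdot)\|_{L_2}^2\Big|\le N(c)D(\tau).
\]
\end{lemma}

\begin{proof}
For $\tau\le3h$ the claim follows from \eqref{eq:Q} and
$\|q_m(y,\cdot)\|_{L_2}^2\le2n\lesssim\tau^{-1/2}$. Let $\tau>3h$, so that
$\tau/(3h)\le m\le2\tau/h$.

Write $\vartheta=2\pi j\delta$. The $j$-th Fourier coefficient of $p_\tau$ is
$\hat p_j=e^{-c\vartheta^2\tau/h}$. Let $a_j$ be that of $T_m$. Suppose first
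that $-n\le j<n$, so that $|\vartheta|\le\pi$. We have
$-1<1-4c\le\mu_j\le e^{-4c\vartheta^2/\pi^2}$, and hence
$|\mu_j|\le e^{-\beta\vartheta^2}$ for some $\beta=\beta(c)\in(0,c]$. Taylor's
formula gives $|\mu_j-e^{-c\vartheta^2}|\lesssim\vartheta^4$. Thus
\[
|a_j-\hat p_j|\le|\mu_j^m-e^{-c\vartheta^2m}|
+|e^{-c\vartheta^2m}-e^{-c\vartheta^2\tau/h}|
\lesssim(m\vartheta^4+\vartheta^2)e^{-\beta m\vartheta^2}
\lesssim m^{-1}e^{-\beta m\vartheta^2/2}.
\]
For all other $j$ we have $a_j=0$ and $|\vartheta|\ge\pi$, so
$\hat p_j\le e^{-cm\vartheta^2/2}\lesssim m^{-1}e^{-cm\vartheta^2/4}$. Since
$m\vartheta^2\gtrsim j^2\tau$, there is $\beta'=\beta'(c)>0$ such that for every
$j\in\Z$
\[
|a_j-\hat p_j|\lesssim(h/\tau)e^{-\beta'j^2\tau},\qquad
|a_j|+\hat p_j\lesssim e^{-\beta'j^2\tau}.
\]
Parseval's identity and \eqref{eq:sum} now yield
\[
\|p_\tau-T_m\|_{L_2}^2+\Big|\|p_\tau\|_{L_2}^2-\|T_m\|_{L_2}^2\Big|
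+\delta^2\|T_m'\|_{L_2}^2\lesssim h\tau^{-3/2}.
\]
It remains to replace $T_m$ by $q_m$. By \eqref{eq:parseval} their norms agree.
Moreover, $\rho(y)-\rho(z)$ is within $\delta$ of $y-z$, so
\[
\int_\T|q_m(y,z)-T_m(y-z)|^2\,dz
\le\delta\int_\T\int_{-\delta}^{\delta}|T_m'(y-z+a)|^2\,da\,dz
=2\delta^2\|T_m'\|_{L_2}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lindeberg}
For $f\in\cC^\alpha(\T)$ and integers $m\ge0$ one has
$\|S^mf-\cP_{mh}f\|_\infty\le N(c,\alpha)\,n^{-\alpha}[f]_\alpha$.
\end{lemma}

\begin{proof}
Both $S$ and $\cP_h$ average over a symmetric random shift with variance $2h$
and fourth moment $\lesssim h^2$. Hence
$\|(S-\cP_h)f\|_\infty\lesssim h^{\alpha/2}[f]_\alpha$, and Taylor's formula
gives $\|(S-\cP_h)g\|_\infty\lesssim h^2\|g^{(4)}\|_\infty$ for smooth $g$. The
fourth derivative of the Gaussian kernel has integral zero, so by scaling
$\|(\cP_tf)^{(4)}\|_\infty\lesssim t^{\alpha/2-2}[f]_\alpha$. As $S$ is a
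contraction for $\|\cdot\|_\infty$,
\[
\|S^mf-\cP_{mh}f\|_\infty
=\Big\|\sum_{k=0}^{m-1}S^{m-1-k}(S-\cP_h)\cP_{kh}f\Big\|_\infty
\lesssim h^{\alpha/2}[f]_\alpha\Big(1+\sum_{k\ge1}k^{\alpha/2-2}\Big).\qedhere
\]
\end{proof}

\subsection{The linear error}
Since $U_0=\psi^n\circ\rho$, the triangle inequality gives for all $y\in\T$
\begin{equation}\label{eq:initial}
\|\psi(y)-U_0(y)\|_p\le Kn^{-\alpha}+d_n,\qquad\|U_0(y)\|_p\le K+d_n.
\end{equation}

\begin{corollary}\label{cor:linear}
The bound \eqref{eq:main} holds with $\tu$ in place of $u$.
\end{corollary}

\begin{proof}
Let $t=mh\le1$ and $x\in\Pi_n$, and subtract \eqref{eq:U} from \eqref{eq:tu}.
The initial terms contribute
\[
\cP_t(U_0-\psi)(x)+(\cP_t-S^m)\psi(x)+S^m(\psi-\psi^n)(x).
\]
By Minkowski's inequality, \eqref{eq:initial}, and Lemma \ref{lem:lindeberg},
this has $L_p$ norm $\lesssim Kn^{-\alpha}+d_n$. What remains is the
$W$-integral of a deterministic kernel. By Lemma \ref{lem:kernel} and
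\eqref{eq:D}, the norm of this kernel in $L_2([0,t]\times\T)$ is
$\lesssim h^{1/4}\le n^{-1/2}$. Its integral against $\xi$ is Gaussian, and its
integral against $b(U)$ is bounded by the Cauchy--Schwarz inequality. Both have
$L_p$ norm $\lesssim n^{-1/2}$.
\end{proof}

\section{The Feynman--Kac strategy}
It remains to estimate $w=u-\tu$.

\subsection{Overview}
The noise cancels in $w$. If $b$ is smooth, then
\[
\partial_tw=\Delta w+Vw+R,\qquad
V=\int_0^1b'\big(\theta u+(1-\theta)\tu\big)\,d\theta,\qquad R=b(\tu)-b(U).
\]
The Feynman--Kac formula expresses $w_t(x)$ as an average over Brownian paths
$\gamma$ that are independent of everything else. So it suffices to control $V$
and $R$ along one deterministic path. We show that the time integral of $V$ is
$3/4$-H\"older with exponential moments, and that the time integral of $R$ is
$1/2$-H\"older and of size $n^{-1/2}$. Since $3/4+1/2>1$, Young's argument
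combines the two bounds.

We call $Z$ a \emph{heat field} if
\begin{equation}\label{eq:Z}
Z_r(y)=\cP_r\varphi(y)+\int_0^r\cP_{r-v}g_v(y)\,dv+O_r(y),
\end{equation}
where $\varphi$ is $\cF_0$-measurable and almost surely bounded on $\T$, and $g$
is progressively measurable with $|g|\le\|b\|_\infty$. The fields $u$ and $\tu$
are heat fields, and so are their convex combinations.

We use Girsanov's theorem in the following form, see \cite[Theorem 10.14]{DPZ}.
For $g$ as above let
\[
\varrho=\exp\Big(-\int_0^1\!\!\int_\T g\,d\xi
-\frac12\int_0^1\!\!\int_\T g^2\,dz\,dv\Big),\qquad d\tilde\bP=\varrho\,d\bP.
\]
Then $\tilde\bP$ is a probability measure which is equivalent to $\bP$ and agrees
with it on $\cF_0$, and $\xi+g\,dz\,dv$ is an $(\cF_t)$-white noise on
$[0,1]\times\T$ under $\tilde\bP$.

We record two consequences. For $r>0$, the variable $Z_r(y)$ is under
$\tilde\bP$ the sum of $\cP_r\varphi(y)$ and an independent nondegenerate
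Gaussian. Hence its law under $\bP$ has a density. Next,
$\E\varrho^{-3}\le N(\|b\|_\infty)$ because $g$ is bounded, so H\"older's
inequality gives for any random variable $X$
\begin{equation}\label{eq:girsanov}
\|X\|_{3p/2}\le N(p,\|b\|_\infty)\,\|X\|_{L_{2p}(\tilde\bP)}.
\end{equation}

\subsection{Estimate for the potential}
\begin{lemma}\label{lem:potential}
Let $Z$ be a heat field and let $\gamma:[0,1]\to\T$ be continuous and
deterministic. Let $f$ be smooth with bounded derivatives and
$\|f\|_\infty\le\|b\|_\infty$. Then for $\lambda\in\R$ and $0\le s<t\le1$
\[
\E^s\exp\Big(\lambda(t-s)^{-3/4}\int_s^tf'(Z_r(\gamma_r))\,dr\Big)
\le N(\lambda,\|b\|_\infty).
\]
\end{lemma}

\begin{proof}
For fixed $r\in(s,t]$, the process $M^r_v=\cP_{r-v}Z_v(\gamma_r)$, $v\in[s,r]$,
is a semimartingale with $M^r_r=Z_r(\gamma_r)$ and
\[
dM^r_v=\cP_{r-v}g_v(\gamma_r)\,dv+\int_\T p_{r-v}(\gamma_r-z)\,\xi(dz,dv).
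\]
In particular $d\langle M^r\rangle_v=Q'(r-v)\,dv$. Apply It\^o's formula to
$v\mapsto(G_{Q(r-v)}f)'(M^r_v)$. By \eqref{eq:G}, the time derivative cancels
the second order term, and so
\[
f'(Z_r(\gamma_r))=(G_{Q(r-s)}f)'(M^r_s)+\int_s^rJ^r_v\,dM^r_v,
\qquad J^r_v=(G_{Q(r-v)}f)''(M^r_v).
\]
By \eqref{eq:Q} and \eqref{eq:G}, the first term on the right is
$\lesssim(r-s)^{-1/4}$ in absolute value, and $|J^r_v|\lesssim(r-v)^{-1/2}$.
Integrating in $r$ and using the stochastic Fubini theorem, we get
\[
\int_s^tf'(Z_r(\gamma_r))\,dr=I+\int_s^t\!\!\int_\T H_v(z)\,\xi(dz,dv),
\qquad H_v(z)=\int_v^tJ^r_v\,p_{r-v}(\gamma_r-z)\,dr,
\]
where $H$ is adapted and, almost surely,
\begin{gather*}
|I|\lesssim\int_s^t\Big((r-s)^{-1/4}+\int_s^r(r-v)^{-1/2}\,dv\Big)dr
\lesssim(t-s)^{3/4},\\
\|H_v\|_{L_2}\lesssim\int_v^t(r-v)^{-1/2}(r-v)^{-1/4}\,dr\lesssim(t-s)^{1/4}.
\end{gather*}
The stochastic integral is thus the terminal value of a continuous martingale
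whose quadratic variation is almost surely $\lesssim(t-s)^{3/2}$. The claim
follows, since the stochastic exponential of any multiple of this martingale has
conditional mean one.
\end{proof}

\subsection{Estimate for the source}
The first lemma holds on any filtered probability space.

\begin{lemma}\label{lem:rio}
If $(X_r)$ is progressively measurable and $|X|\le C$, then for $s<t$
\[
\Big\|\int_s^tX_r\,dr\Big\|_{2p}^2
\le4p^2C\int_s^t\!\!\int_s^r\|\E^vX_r\|_p\,dv\,dr.
\]
\end{lemma}

\begin{proof}
Let $A_r=\int_s^rX_v\,dv$ and $a=\sup_{r\in[s,t]}\|A_r\|_{2p}<\infty$. Using the
chain rule twice, we have for $t'\in[s,t]$
\[
|A_{t'}|^{2p}=2p(2p-1)\int_s^{t'}\!\!\int_s^r|A_v|^{2p-2}X_vX_r\,dv\,dr.
\]
Take expectations, replace $X_r$ by $\E^vX_r$, and apply H\"older's inequality.
This gives $a^{2p}\le4p^2Ca^{2p-2}\int_s^t\int_s^r\|\E^vX_r\|_p\,dv\,dr$.
\end{proof}

Recall that $R_r(y)=b(\tu_r(y))-b(U_r(y))$.

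\begin{lemma}\label{lem:source}
Let $\gamma:[0,1]\to\T$ be continuous and deterministic. Then for $0\le s<t\le1$
\[
\Big\|\int_s^tR_r(\gamma_r)\,dr\Big\|_{3p/2}
\le N(c,p,\|b\|_\infty)\,(1+K+d_n)\,n^{-1/2}(t-s)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $\tilde\bP$ corresponding to $g=b(U)$, so that $W$ is a white noise under
$\tilde\bP$. Fix $0\le v<r\le1$ and $y=\gamma_r$. Let $\tilde Y$ and $Y$ be the
right-hand sides of \eqref{eq:tu} and \eqref{eq:U}, respectively, with the
$W$-integrals restricted to times in $[0,v]$.

Under $\tilde\bP$ and conditionally on $\cF_v$, the variable $\tu_r(y)$ is
Gaussian with mean $\tilde Y$ and variance $Q(r-v)$. Likewise, $U_r(y)$ is
Gaussian with mean $Y$ and some deterministic variance $\sigma^2\ge0$. Therefore
\[
\tilde\E^vR_r(y)=G_{Q(r-v)}b(\tilde Y)-G_{\sigma^2}b(Y).
\]
By Lemma \ref{lem:kernel}, \eqref{eq:D}, and \eqref{eq:initial},
\begin{align*}
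|Q(r-v)-\sigma^2|&\lesssim\int_0^{r-v}D(\tau)\,d\tau\lesssim n^{-1},\\
\|\tilde Y-Y\|_{L_p(\tilde\bP)}
&\lesssim(K+d_n)D(r)^{1/2}+\Big(\int_{r-v}^rD(\tau)\,d\tau\Big)^{1/2}\\
&\lesssim n^{-1}\big((K+d_n)r^{-3/4}+(r-v)^{-1/4}\big).
\end{align*}
Here we used Minkowski's inequality and $\tilde\bP=\bP$ on $\cF_0$ for the
initial terms, and Gaussianity for the $W$-integrals. Inserting these bounds in
\eqref{eq:TV} and recalling \eqref{eq:Q}, we find
\[
\|\tilde\E^vR_r(\gamma_r)\|_{L_p(\tilde\bP)}
\lesssim n^{-1}\big((K+d_n)r^{-3/4}(r-v)^{-1/4}+(r-v)^{-1/2}\big).
\]
The integral of this over $v\in(0,r)$ is $\lesssim n^{-1}(1+K+d_n)$. Since
$|R|\le2\|b\|_\infty$, Lemma \ref{lem:rio} under $\tilde\bP$ gives
\[
\Big\|\int_s^tR_r(\gamma_r)\,dr\Big\|_{L_{2p}(\tilde\bP)}^2
\lesssim n^{-1}(1+K+d_n)(t-s),
\]
and we conclude by \eqref{eq:girsanov}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
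Put $\eta=(1+K)n^{-\alpha}+d_n$, and fix $t\in(0,1]$ and $x\in\T$. In view of
Corollary \ref{cor:linear} it suffices to show that $\|w_t(x)\|_p\lesssim\eta$.
Note that $(1+K+d_n)n^{-1/2}\le\eta$.

Let $f=G_ab$ with $a>0$. This function is smooth with bounded derivatives, and
$\|f\|_\infty\le\|b\|_\infty$. No constant below depends on $a$. Define
\[
V=\int_0^1f'\big(\theta u+(1-\theta)\tu\big)\,d\theta,\qquad
E=(b-f)(u)-(b-f)(\tu).
\]
Then $b(u)-b(U)=Vw+R+E$, so subtracting \eqref{eq:tu} from \eqref{eq:mild} gives
\[
w_r=\cP_rw_0+\int_0^r\cP_{r-v}(V_vw_v+R_v+E_v)\,dv,\qquad w_0=\psi-U_0.
\]
For almost every $\omega$, all functions in this linear equation are bounded and
measurable. Its solution is therefore given by the Feynman--Kac formula, which is
the sum of the Picard series:
\begin{equation}\label{eq:FK}
w_t(x)=\mathbf E_\gamma\Big[\Phi_0w_0(\gamma_0)
+\int_0^t\Phi_sR_s(\gamma_s)\,ds+\int_0^t\Phi_sE_s(\gamma_s)\,ds\Big].
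\end{equation}
Here $\gamma_s=x+\sqrt2B_{t-s}$ for a standard Brownian motion $B$ on a separate
probability space, $\mathbf E_\gamma$ is the expectation over $B$, and
\[
\Phi_s=e^{L_{s,t}},\qquad L_{s,s'}=\int_s^{s'}V_r(\gamma_r)\,dr.
\]
By Minkowski's inequality we may estimate the $L_p(\Omega)$ norms of the three
terms in \eqref{eq:FK} with $\gamma$ fixed.

Lemma \ref{lem:potential} and Jensen's inequality in $\theta$ show that, for each
$\lambda>0$ and all $0\le s<s'\le t$,
\[
\E^s\exp\big(\lambda(s'-s)^{-3/4}|L_{s,s'}|\big)\le N(\lambda,\|b\|_\infty).
\]
In particular $\|L_{s,s'}\|_{6p}\lesssim(s'-s)^{3/4}$. Using also
$|\Phi_s-\Phi_{s'}|\le|L_{s,s'}|(\Phi_s+\Phi_{s'})$, we obtain
\begin{equation}\label{eq:Phi}
\E^0\Phi_0^p\lesssim1,\qquad\|\Phi_s\|_{6p}\lesssim1,\qquad
\|\Phi_s-\Phi_{s'}\|_{3p}\lesssim(s'-s)^{3/4}.
\end{equation}

\emph{The first term.} Since $w_0$ is $\cF_0$-measurable, \eqref{eq:Phi} and
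\eqref{eq:initial} give
\[
\|\Phi_0w_0(\gamma_0)\|_p\lesssim\|w_0(\gamma_0)\|_p\le\eta.
\]

\emph{The second term.} Write $A_{s,s'}=\int_s^{s'}R_r(\gamma_r)\,dr$. Let
$\Sigma_k=\sum_{[s,s']}\Phi_sA_{s,s'}$, where the sum is over the partition of
$[0,t]$ into $2^k$ equal intervals. As $\Phi$ is continuous and $R$ is bounded,
$\Sigma_k\to\int_0^t\Phi_sR_s(\gamma_s)\,ds$ almost surely. With $\bar s$ the
midpoint of $[s,s']$,
\[
\Sigma_0=\Phi_0A_{0,t},\qquad
\Sigma_{k+1}-\Sigma_k=\sum_{[s,s']}(\Phi_{\bar s}-\Phi_s)A_{\bar s,s'}.
\]
Apply H\"older's inequality with $\frac1p=\frac1{3p}+\frac2{3p}$, together with
\eqref{eq:Phi} and Lemma \ref{lem:source}. This yields
\[
\Big\|\int_0^t\Phi_sR_s(\gamma_s)\,ds\Big\|_p
\lesssim\eta+\sum_{k\ge0}2^k\,2^{-3k/4}\,2^{-k/2}\eta\lesssim\eta.
\]

\emph{The third term.} By \eqref{eq:Phi}, its norm is
$\lesssim\int_0^t\|E_s(\gamma_s)\|_{2p}\,ds$. Averaging the three bounds over
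$\gamma$, we arrive at
\[
\|w_t(x)\|_p\lesssim\eta+\int_0^t\!\!\int_\T p_{t-s}(x-y)\|E_s(y)\|_{2p}\,dy\,ds.
\]
Now let $a\downarrow0$. Then $f\to b$ Lebesgue almost everywhere. For $s>0$ the
variables $u_s(y)$ and $\tu_s(y)$ have densities, so $E_s(y)\to0$ almost surely.
Since $|E|\le4\|b\|_\infty$, the last integral tends to zero by dominated
convergence. This proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{ABLM} S.~Athreya, O.~Butkovsky, K.~L\^e, and L.~Mytnik.
Well-posedness of stochastic heat equation with distributional drift and skew
stochastic heat equation. \emph{Comm. Pure Appl. Math.} 77 (2024), 2708--2777.

\bibitem{BDG} O.~Butkovsky, K.~Dareiotis, and M.~Gerencs\'er.
Optimal rate of convergence for approximations of SPDEs with nonregular drift.
\emph{SIAM J. Numer. Anal.} 61 (2023). arXiv:2110.06148.

\bibitem{CG} R.~Catellier and M.~Gubinelli.
Averaging along irregular curves and regularisation of ODEs.
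\emph{Stochastic Process. Appl.} 126 (2016), 2323--2366.

\bibitem{CDR} L.~Coutin, R.~Duboscq, and A.~R\'eveillac.
The It\^o--Tanaka trick: a non-semimartingale approach. arXiv:1907.03629.

\bibitem{DPF} G.~Da Prato and F.~Flandoli.
Pathwise uniqueness for a class of SDE in Hilbert spaces and applications.
\emph{J. Funct. Anal.} 259 (2010), 243--267.

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}. Second edition, Cambridge
University Press, 2014.

\bibitem{DG} K.~Dareiotis and M.~Gerencs\'er.
On the regularisation of the noise for the Euler--Maruyama scheme with irregular
drift. \emph{Electron. J. Probab.} 25 (2020). arXiv:1812.04583.

\bibitem{Da} A.~M. Davie.
Uniqueness of solutions of stochastic differential equations.
\emph{Int. Math. Res. Not.} (2007), rnm124.

\bibitem{DaG} A.~M. Davie and J.~G. Gaines.
Convergence of numerical schemes for the solution of parabolic stochastic partial
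differential equations. \emph{Math. Comp.} 70 (2001), 121--134.

\bibitem{DD} J.~Dedecker and P.~Doukhan.
A new covariance inequality and applications.
\emph{Stochastic Process. Appl.} 106 (2003), 63--80.

\bibitem{GG} L.~Galeati and M.~Gubinelli.
Noiseless regularisation by noise.
\emph{Rev. Mat. Iberoam.} 38 (2022). arXiv:2003.14264.

\bibitem{GHR} L.~Gouden\`ege, E.~M. Haress, and A.~Richard.
Numerical approximation of the stochastic heat equation with a distributional
reaction term. arXiv:2405.08201.

\bibitem{Gy} I.~Gy\"ongy.
Lattice approximations for stochastic quasi-linear parabolic partial differential
equations driven by space-time white noise II.
\emph{Potential Anal.} 11 (1999), 1--37.

\bibitem{GP1} I.~Gy\"ongy and \'E.~Pardoux.
On quasi-linear stochastic partial differential equations.
\emph{Probab. Theory Related Fields} 94 (1993), 413--425.

\bibitem{GP2} I.~Gy\"ongy and \'E.~Pardoux.
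On the regularization effect of space-time white noise on quasi-linear parabolic
partial differential equations.
\emph{Probab. Theory Related Fields} 97 (1993), 211--229.

\bibitem{Le} K.~L\^e.
A stochastic sewing lemma and applications.
\emph{Electron. J. Probab.} 25 (2020).

\bibitem{Ni} T.~Nilssen.
Quasi-linear stochastic partial differential equations with irregular
coefficients: Malliavin regularity of the solutions.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} 3 (2015).

\bibitem{Rio} E.~Rio.
\emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}.
Springer, 2000.

\bibitem{Yo} L.~C. Young.
An inequality of the H\"older type, connected with Stieltjes integration.
\emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}
\end{document}
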